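\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lm}{L^2_{d\mu}}
\newcommand{\wn}[2]{\|#1\|_{\Phi(#2)}}

\title[Diffusion phenomena for growing damping]{
A short proof of the diffusion phenomena for the wave equation
with damping growing at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sobajima and Wakasugi showed that, in an exterior domain, a wave whose
damping coefficient grows like $|x|^{\alpha}$ is approximated for large time
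by a solution of the corresponding heat equation.
We give a short proof of their theorem, based on an explicit Gaussian
supersolution, two energy identities and Gronwall's inequality.
The proof uses only $L^2$ estimates and is the same in every dimension.
It also improves the extra decay of the difference from
$t^{-(1+\alpha)/(2+\alpha)}$ to $t^{-1}$,
with the same arbitrarily small loss in the exponent.
\end{abstract}

\keywords{Damped wave equation; diffusion phenomena; unbounded damping;
supersolutions}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be an exterior domain with smooth boundary
and with $0\notin\overline{\Omega}$.
We are concerned with real-valued solutions of
\begin{align}\label{dw}
	\left\{\begin{array}{ll}
	u_{tt}-\Delta u+a(x)u_t=0, & x\in\Omega,\ t>0,\\
	u(x,t)=0, & x\in\pa\Omega,\ t>0,\\
	(u,u_t)(x,0)=(u_0,u_1)(x), & x\in\Omega.
	\end{array}\right.
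\end{align}
The coefficient $a\in C^2(\overline{\Omega})$ is positive on
$\overline{\Omega}$ and satisfies
\begin{align}\label{a}
	\lim_{|x|\to\infty}|x|^{-\alpha}a(x)=a_0
\end{align}
for some $\alpha>0$ and $a_0>0$. In particular, $a_*:=\inf_{\Omega}a>0$.
The data
$(u_0,u_1)\in(H^2(\Omega)\cap H^1_0(\Omega))\times H^1_0(\Omega)$
are supported in a ball $B(0,R_0)$.
Then \eqref{dw} has a unique solution
\begin{align}\label{sol}
	u\in C([0,\infty);H^2(\Omega))\cap C^1([0,\infty);H^1_0(\Omega))
	\cap C^2([0,\infty);L^2(\Omega)),
\end{align}
and $u(\cdot,t)$ vanishes for $|x|>R_0+t$ (see Ikawa \cite{Ika68,Ika00}).
Apart from textbook functional analysis, these two facts are all that the
proofs below take from the literature.

The parabolic problem corresponding to \eqref{dw} is
\begin{align}\label{h}
	\left\{\begin{array}{ll}
	v_t-a(x)^{-1}\Delta v=0, & x\in\Omega,\ t>0,\\
	v(x,t)=0, & x\in\pa\Omega,\ t>0,\\
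	v(x,0)=u_0(x)+a(x)^{-1}u_1(x), & x\in\Omega.
	\end{array}\right.
\end{align}
Its natural decay exponent is
\[
	\kappa:=\frac{N+\alpha}{2(2+\alpha)}.
\]
Indeed, for $a(x)=a_0|x|^{\alpha}$ the equation $av_t=\Delta v$ has the solution
\begin{align}\label{gauss}
	t^{-2\kappa}\exp\left(-\frac{a_0|x|^{2+\alpha}}{(2+\alpha)^2t}\right),
\end{align}
whose norm in $L^2(\R^N,a\,dx)$ is a constant multiple of $t^{-\kappa}$.
One speaks of the \emph{diffusion phenomena} when $u-v$ decays faster than this.

For constant damping, the subject goes back to the estimates of
Matsumura \cite{Ma76}; exterior domains were treated by Ikehata \cite{Ik02}
and by Chill and Haraux \cite{ChHa03}.
For radial coefficients satisfying \eqref{a} with $-1<\alpha\le0$,
Todorova and Yordanov \cite{ToYo09} obtained almost sharp energy decay.
In this range of $\alpha$ the diffusion phenomena were established by
Wakasugi \cite{Wa14} and by Sobajima and Wakasugi \cite{SoWa16,SoWa17}.
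Abstract equations with non-commuting operators were studied by
Radu, Todorova and Yordanov \cite{RaToYo16} and by Nishiyama \cite{Nis16}.

The case $\alpha>0$ is the subject of Sobajima and Wakasugi \cite{SoWa18}.
Their main theorem, \cite[Theorem 1.1]{SoWa18}, states that for every
$\delta>0$ and $t\ge1$,
\begin{align}\label{sw}
	\big\|\sqrt{a}\,(u(t)-v(t))\big\|_{L^2}
	\le C(1+t)^{-\kappa-\frac{1+\alpha}{2+\alpha}+\delta}
	\|(u_0,u_1)\|_{H^2\times H^1}.
\end{align}
Their argument transforms \eqref{h} into a uniformly parabolic problem with an
inverse-square potential and develops its $L^p$--$L^q$ theory, separately for
$N=2$ and $N\ge3$. This is combined with almost sharp higher order energy
estimates for \eqref{dw}, whose weight is built from a Newton potential.

Later, the same authors constructed supersolutions of \eqref{h} from Kummer's
functions \cite{SoWa21} and obtained higher order expansions of $u$
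\cite{SoWa23}. The parabolic estimates of \cite{SoWa21} allow $\alpha>0$,
but the energy estimates for \eqref{dw} in both papers are for $-1<\alpha\le0$.
For unbounded damping and data without compact support, Ikehata and Takeda
\cite{IkTa20} and Arnal, Gerhat, Royer and Siegl \cite{AGRS26} proved decay of
$u$ itself, at rates independent of $N$.
We are not aware of a second proof of \eqref{sw}.

The purpose of this paper is to give a short proof of the following
stronger estimate.

\begin{theorem}\label{thm1}
Let $u$ and $v$ be the solutions of \eqref{dw} and \eqref{h}.
For every $\delta>0$ there is a constant $C>0$, depending only on
$N$, $R_0$, $\delta$ and the coefficient $a$, such that for $t\ge1$,
\begin{align}\label{dp}
	\big\|\sqrt{a}\,(u(t)-v(t))\big\|_{L^2}
	\le C(1+t)^{-\kappa-1+\delta}\|(u_0,u_1)\|_{H^2\times H^1}.
\end{align}
In particular, \eqref{sw} holds, because $\frac{1+\alpha}{2+\alpha}<1$.
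\end{theorem}

We also recover \cite[Corollary 1.2]{SoWa18}.

\begin{corollary}\label{cor}
For every $\delta>0$ and $t\ge0$,
\[
	\big\|\sqrt{a}\,u(t)\big\|_{L^2}
	\le C(1+t)^{-\kappa+\delta}\|(u_0,u_1)\|_{H^2\times H^1}.
\]
If $N=2$, this is also true with $\delta=0$.
\end{corollary}

\begin{remark}
{\rm (i)} The domain and the coefficient are regarded as fixed, as they are in
\cite{SoWa18}. The constant there is written $C(N,\alpha,a_0,R_0,\delta)$,
but it also depends on $a$ through a lower bound for $a$ and through the
weight function.

{\rm (ii)} In the last step of the arXiv version of \cite{SoWa18}, the terms
called $\mathcal{J}_1$ and $\mathcal{J}_2$ are bounded only by
$Ct^{-\kappa-1/2+\delta}$. Since $\frac12<\frac{1+\alpha}{2+\alpha}$,
these bounds have to be sharpened to reach \eqref{sw}.
Theorem \ref{thm1} confirms \eqref{sw} as stated.
\end{remark}

The idea of the proof is to avoid any sharp energy estimate for the wave
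equation, and to let the heat equation alone determine the decay rate.
In Section 2 we show that a Gaussian supersolution of \eqref{h} gives decay of
the heat semigroup in a weighted $L^2$ norm.
In Section 3 we write down such a supersolution, with decay exponent as close
to $\kappa$ as we wish, by adding a quadratic polynomial to a multiple of
$|x|^{2+\alpha}$ in the exponent of \eqref{gauss}.
In Section 4 we show that, in the same norm and on average in time, each time
derivative of a damped wave gains one power of $t$.
No constant has to be tracked in this step.
In Section 5 we regard $u_{tt}$ as a source term in the heat equation.
Duhamel's formula bounds $u$ by $u_{tt}$, and Section 4 bounds $u_{tt}$ by $u$
with a power of $t$ to spare, so Gronwall's inequality closes the estimate.
One integration by parts in Duhamel's formula then gives \eqref{dp}.

Several ingredients are borrowed.
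Weights of the form $e^{A(x)/t}$, and the multipliers of Section 4, come from
Todorova and Yordanov \cite{ToYo01,ToYo09} and Ikehata \cite{Ik05}.
Replacing the Poisson equation for $A$ by an inequality appears in
\cite{RaToYo10,SoWa17,SoWa18}, and adding a large constant to $A$ in
\cite{SoWa17,SoWa18}.
The passage from a supersolution to a weighted $L^2$ bound is the method of
\cite{SoWa21}; we carry it out on the adjoint side, where the weight is bounded
and no approximation of the semigroup is needed.
The gain for time derivatives is due to Radu, Todorova and Yordanov
\cite{RaToYo09,RaToYo16}, and it is combined with Duhamel's formula in
\cite{RaToYo16} and by Taylor \cite{Ta18}.
Identity \eqref{du2} is a variant of the formula used in
\cite{Wa14,SoWa16,SoWa18}, without the splitting at $t/2$.
What we add is the explicit weight, and the observation that the parabolic and
hyperbolic estimates can be closed against each other in this one weighted
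norm.

We use the following notation. Put $d\mu=a(x)\,dx$,
$\Lm=L^2(\Omega,d\mu)$ and $\I=\|(u_0,u_1)\|_{H^2\times H^1}$.
The inner product of $\Lm$ is $(\cdot,\cdot)_{d\mu}$.
Constants denoted by $C$, $C_1$, $C_2$ do not depend on time or on the data.

\section{Weighted $L^2$ estimates for the parabolic problem}

Let $L$ be the nonnegative self-adjoint operator in $\Lm$ associated with the
closed form $\int_\Omega\nabla f\cdot\nabla g\,dx$ on $H^1_0(\Omega)\cap\Lm$.
By a cut-off argument, $C_c^\infty(\Omega)$ is dense in the form domain.
Thus $L$ is the Friedrichs extension of $-a^{-1}\Delta$ used in \cite{SoWa18},
and the solution of \eqref{h} is
\[
	v(t)=e^{-tL}(u_0+a^{-1}u_1).
\]
Every $f\in H^2(\Omega)\cap H^1_0(\Omega)$ with bounded support lies in the
domain of $L$, and $Lf=-a^{-1}\Delta f$.

\begin{definition}\label{def}
Let $\sigma>0$. A positive function $A\in C^2(\R^N)$ is called
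\emph{$\sigma$-admissible} if $(|\nabla A|+|\Delta A|)/A$ is bounded and
\begin{align}\label{adm}
	\Delta A\ge2\sigma a,\qquad |\nabla A|^2\le aA\qquad\text{in }\Omega.
\end{align}
For such a function and $t\ge0$, we set
\[
	\Phi(x,t)=\exp\left(\frac{A(x)}{1+t}\right),\qquad
	\wn{f}{t}=\left(\int_\Omega f(x)^2\,\Phi(x,t)\,d\mu\right)^{1/2}.
\]
\end{definition}

Note that $\|f\|_{\Lm}\le\wn{f}{t}$.

\begin{proposition}\label{prop_heat}
Let $A$ be $\sigma$-admissible. If $0\le s\le t$ and $\wn{f}{s}<\infty$, then
\begin{align}\label{heat}
	(1+t)^{\sigma}\wn{e^{-(t-s)L}f}{t}\le(1+s)^{\sigma}\wn{f}{s}.
\end{align}
\end{proposition}

\begin{proof}
By \eqref{adm}, the function $h(x,r)=(1+r)^{-2\sigma}\Phi(x,r)^{-1}$
is a supersolution:
\[
	ah_r-\Delta h
	=\left(\frac{\Delta A-2\sigma a}{1+r}
	+\frac{aA-|\nabla A|^2}{(1+r)^2}\right)h\ge0.
\]
Moreover, $h$, $h_r$, $\nabla h$ and $\Delta h$ are bounded on
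$\Omega\times[s,t]$, because each is at most $C(1+A)^2e^{-A/(1+t)}$ in modulus.
Let $g\in\Lm$ and $\varphi(r)=e^{-(t-r)L}g$.
For $s<r<t$ we have $\varphi_r=L\varphi$, and $h\varphi$ lies in the form
domain. Hence
\begin{align*}
	\frac{d}{dr}\int_\Omega\varphi^2h\,d\mu
	&=\int_\Omega ah_r\varphi^2\,dx
	+2\int_\Omega\nabla\varphi\cdot\nabla(h\varphi)\,dx\\
	&=\int_\Omega(ah_r-\Delta h)\varphi^2\,dx
	+2\int_\Omega h|\nabla\varphi|^2\,dx\ge0.
\end{align*}
Put $p=e^{-(t-s)L}f$. Self-adjointness, the Cauchy--Schwarz inequality and
this monotonicity give
\[
	(p,g)_{d\mu}^2=(f,\varphi(s))_{d\mu}^2
	\le\int_\Omega\frac{f^2}{h(s)}\,d\mu\int_\Omega\varphi(s)^2h(s)\,d\mu
	\le\int_\Omega\frac{f^2}{h(s)}\,d\mu\int_\Omega g^2h(t)\,d\mu.
\]
Choose $g=\omega_np$ with $\omega_n=\min\{n,1/h(t)\}$.
Since $\omega_n^2h(t)\le\omega_n$, we obtain
$\int_\Omega p^2\omega_n\,d\mu\le\int_\Omega f^2h(s)^{-1}\,d\mu$.
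Letting $n\to\infty$ yields \eqref{heat}.
\end{proof}

\section{Related elliptic inequalities: an explicit weight function}

Since $\alpha>0$, a quadratic polynomial is of lower order than
$|x|^{2+\alpha}$. We can therefore use one to enforce \eqref{adm} on a bounded
set without disturbing the behavior at infinity.

\begin{lemma}\label{lem_A}
For every $\sigma\in(0,\kappa)$ there exists a $\sigma$-admissible function.
\end{lemma}

\begin{proof}
Fix $\theta\in(\sigma/\kappa,1)$ and let
\[
	A=A_0+K_2,\qquad
	A_0(x)=\frac{\theta a_0}{(2+\alpha)^2}|x|^{2+\alpha}+K_1|x|^2,
\]
with $K_1,K_2>0$ to be chosen. Then $A\in C^2(\R^N)$ is positive,
$(|\nabla A|+|\Delta A|)/A$ is bounded, and
\[
	\Delta A=2\kappa\theta a_0|x|^{\alpha}+2NK_1.
\]
By \eqref{a} and $\kappa\theta>\sigma$, the continuous function
$2\sigma a-2\kappa\theta a_0|x|^\alpha$ is negative for large $|x|$.
It is thus bounded above on $\overline{\Omega}$, and a large $K_1$ gives
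$\Delta A\ge2\sigma a$.
With $K_1$ fixed, \eqref{a} shows that $|\nabla A_0|^2/(aA_0)\to\theta<1$ as
$|x|\to\infty$. So $a^{-1}|\nabla A_0|^2-A_0$ is also bounded above on
$\overline{\Omega}$, and a large $K_2$ gives $|\nabla A|^2\le aA$.
\end{proof}

\section{Weighted energy estimates for the damped wave equation}

In this section $A$ is any $\sigma$-admissible function.
Only the second inequality in \eqref{adm} is used, in the form
\begin{align}\label{phi}
	\Phi_t=-\rho\Phi,\qquad|\nabla\Phi|\le\sqrt{a\rho}\,\Phi,
	\qquad\text{where }\rho(x,t)=\frac{A(x)}{(1+t)^2}.
\end{align}
Our aim is the following gain for time derivatives.

\begin{proposition}\label{prop_wave}
Let $m\ge-2$, and let $y=u$ or $y=u_t$. Then for $t\ge0$,
\begin{align}\label{gain}
	\int_0^t(1+s)^{m+2}\wn{y_t(s)}{s}^2\,ds
	\le C\I^2+C\int_0^t(1+s)^{m}\wn{y(s)}{s}^2\,ds.
\end{align}
\end{proposition}

Call $y$ a \emph{regular solution} if it belongs to the class \eqref{sol},
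solves $y_{tt}-\Delta y+ay_t=0$, and has bounded support on each bounded time
interval. For such $y$ we define
\[
	E(t)=\int_\Omega(y_t^2+|\nabla y|^2)\Phi\,dx,\qquad
	F(t)=\int_\Omega(ay^2+2yy_t)\Phi\,dx,\qquad
	G=F+\frac{3}{a_*}E.
\]

\begin{lemma}\label{lem_en}
Every regular solution satisfies
\begin{align}\label{en}
	E'\le-\wn{y_t}{t}^2,\qquad G'\le-\frac12E,\qquad
	0\le G\le2\wn{y}{t}^2+\frac{4}{a_*}E.
\end{align}
\end{lemma}

\begin{proof}
Multiply the equation by $2y_t\Phi$ and by $2y\Phi$, and integrate by parts.
Since $y$ and $y_t$ vanish on $\pa\Omega$, we get
\begin{align*}
	E'&=-\int_\Omega\big((2a+\rho)y_t^2+\rho|\nabla y|^2\big)\Phi\,dx
	-2\int_\Omega y_t\nabla y\cdot\nabla\Phi\,dx,\\
	F'&=\int_\Omega\big(2y_t^2-2|\nabla y|^2-a\rho y^2-2\rho yy_t\big)\Phi\,dx
	-2\int_\Omega y\nabla y\cdot\nabla\Phi\,dx.
\end{align*}
The mixed terms are controlled by \eqref{phi} and
\begin{gather*}
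	2\sqrt{a\rho}\,|y_t||\nabla y|\le ay_t^2+\rho|\nabla y|^2,\\
	2\sqrt{a\rho}\,|y||\nabla y|\le\frac23a\rho y^2+\frac32|\nabla y|^2,\qquad
	2\rho|yy_t|\le\frac13a\rho y^2+\frac{3\rho}{a}y_t^2.
\end{gather*}
With $D=\int_\Omega(a+\rho)y_t^2\Phi\,dx\ge\wn{y_t}{t}^2$, this gives
$E'\le-D$ and
\[
	F'\le-\frac12E+\int_\Omega\left(\frac52+\frac{3\rho}{a}\right)y_t^2\Phi\,dx
	\le-\frac12E+\frac{3}{a_*}D.
\]
The first two inequalities in \eqref{en} follow.
The last one follows from $2|yy_t|\le ay^2+y_t^2/a_*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_wave}]
Let $y$ be a regular solution and write $\tau=1+t$. By \eqref{en},
\begin{align*}
	&\frac{d}{dt}\Big(\tau^{m+2}E+2(m+3)\tau^{m+1}G\Big)\\
	&\qquad\le-\tau^{m+2}\wn{y_t}{t}^2-\tau^{m+1}E+2(m+3)(m+1)\tau^mG\\
	&\qquad\le-\tau^{m+2}\wn{y_t}{t}^2+C_1\tau^m\wn{y}{t}^2
	+(C_1\tau^m-\tau^{m+1})E.
\end{align*}
The factor $C_1\tau^m-\tau^{m+1}$ is negative for $\tau>C_1$, so it is at most
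some $C_2>0$ for all $\tau\ge1$.
Also, $\int_0^\infty E\,dt\le2G(0)$ by \eqref{en}.
The differentiated quantity is nonnegative, so integration in time gives
\eqref{gain} with $\I^2$ replaced by $E(0)+\wn{y(0)}{0}^2$.

This applies to $y=u$. It also applies to the difference quotients
$\eta^{-1}(u(\cdot+\eta)-u)$, $0<\eta<1$, which are regular solutions.
On $[0,t]$ they are supported in a fixed ball, and by \eqref{sol} they converge
to $u_t$ in $C([0,t];H^1)\cap C^1([0,t];L^2)$ as $\eta\to0$.
Hence the same estimate holds for $y=u_t$.
The initial values $(y,y_t)(0)$ in the two cases are $(u_0,u_1)$ and
$(u_1,\Delta u_0-au_1)$. They are supported in $B(0,R_0)$, where $a$ and
$\Phi(\cdot,0)$ are bounded, so $E(0)+\wn{y(0)}{0}^2\le C\I^2$.
\end{proof}

\section{Proof of the diffusion phenomena}

Put $f=a^{-1}u_t$. By \eqref{sol} and the finite speed of propagation,
$u$ and $f$ belong to $C^1([0,\infty);\Lm)$, $u(t)$ lies in the domain of $L$,
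and $u_t+Lu=-f'$.

\begin{lemma}\label{lem_du}
For $t\ge0$,
\begin{align}
\label{du1}
	u(t)&=e^{-tL}u_0-\int_0^te^{-(t-s)L}f'(s)\,ds,\\
\label{du2}
	t\big(v(t)-u(t)\big)
	&=\int_0^t\Big(\big(1-(t-s)L\big)e^{-(t-s)L}f(s)
	+s\,e^{-(t-s)L}f'(s)\Big)\,ds.
\end{align}
\end{lemma}

\begin{proof}
The first identity is Duhamel's formula. Since $v(0)=u_0+f(0)$, it implies
\[
	t\big(v(t)-u(t)\big)
	=te^{-tL}f(0)+\int_0^t\big((t-s)+s\big)e^{-(t-s)L}f'(s)\,ds.
\]
By the spectral theorem, $r\mapsto re^{-rL}$ is strongly $C^1$ on $[0,\infty)$,
with derivative $(1-rL)e^{-rL}$.
Integrate by parts in the term containing the factor $t-s$.
The boundary term is $-te^{-tL}f(0)$, and \eqref{du2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We may assume $0<\delta<1$. Put $\sigma=\kappa-\delta/2$, which is positive
because $\kappa\ge1/2$, and take a $\sigma$-admissible $A$ from
Lemma \ref{lem_A}.

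\smallskip
\noindent{\bf Step 1 (decay of $u$ and its time derivatives).}
Define
\begin{align*}
	M(t)&=(1+t)^{\sigma}\wn{u(t)}{t},\\
	J(t)&=\int_0^t(1+s)^{2\sigma+1-\delta}
	\Big(\wn{u_t(s)}{s}^2+(1+s)^2\wn{u_{tt}(s)}{s}^2\Big)\,ds.
\end{align*}
Both are finite and continuous, by \eqref{sol} and the finite speed of
propagation. Apply Proposition \ref{prop_wave} to $y=u_t$ with
$m=2\sigma+1-\delta$, and then to $y=u$ with $m=2\sigma-1-\delta>-2$.
This gives
\begin{align}\label{JM}
	J(t)\le C\I^2+C\int_0^t(1+s)^{-1-\delta}M(s)^2\,ds.
\end{align}
Conversely, \eqref{du1}, Proposition \ref{prop_heat} and the Cauchy--Schwarz
inequality give
\begin{align}\label{MJ}
	M(t)\le\wn{u_0}{0}+\frac1{a_*}\int_0^t(1+s)^{\sigma}\wn{u_{tt}(s)}{s}\,ds
	\le C\I+CJ(t)^{1/2},
\end{align}
since $(1+s)^{-3+\delta}$ is integrable on $(0,\infty)$.
Insert \eqref{MJ} into \eqref{JM}. As $(1+s)^{-1-\delta}$ is integrable too,
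Gronwall's inequality yields
\begin{align}\label{bound}
	M(t)^2+J(t)\le C\I^2\qquad(t\ge0).
\end{align}

\smallskip
\noindent{\bf Step 2 (decay of $u-v$).}
For $\lambda\ge0$ we have $|1-\lambda|e^{-\lambda/2}\le1$.
Hence, for $r\ge0$, both $(1-rL)e^{-rL/2}$ and $e^{-rL/2}$ are contractions on
$\Lm$. This takes care of one half of the semigroup in each term of
\eqref{du2}. For the other half, Proposition \ref{prop_heat} between the times
$s$ and $(t+s)/2$ gives
\[
	\big\|e^{-(t-s)L/2}g\big\|_{\Lm}
	\le2^{\sigma}\left(\frac{1+s}{1+t}\right)^{\sigma}\wn{g}{s}.
\]
We use this with $g=f(s)$ and $g=f'(s)$. By \eqref{du2}, the Cauchy--Schwarz
inequality and \eqref{bound},
\begin{align*}
	t\,\|u(t)-v(t)\|_{\Lm}
	&\le\frac{C}{(1+t)^{\sigma}}\int_0^t(1+s)^{\sigma}
	\Big(\wn{u_t(s)}{s}+(1+s)\wn{u_{tt}(s)}{s}\Big)\,ds\\
	&\le\frac{C}{(1+t)^{\sigma}}
	\left(\int_0^t(1+s)^{-1+\delta}\,ds\right)^{1/2}J(t)^{1/2}\\
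	&\le C(1+t)^{-\sigma+\delta/2}\,\I.
\end{align*}
Since $-\sigma+\delta/2=-\kappa+\delta$, this is \eqref{dp} for $t\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $\delta>0$, and also for $t\le1$, the assertion is contained in
\eqref{bound}. Let $N=2$, so that $\kappa=1/2$.
By Theorem \ref{thm1}, it remains to show that
$\|v(t)\|_{\Lm}\le Ct^{-1/2}\I$.
The zero extension of any $\varphi\in H^1_0(\Omega)$ vanishes on a fixed ball
around the origin. Poincar\'e's inequality therefore gives
$\|\varphi\|_{L^2(B(0,R_0))}\le C\|\nabla\varphi\|_{L^2}$, with $C$ depending
also on $\Omega$. Taking $\varphi=e^{-tL}g$ with $g\in\Lm$, we find
\[
	|(v(t),g)_{d\mu}|
	=\left|\int_\Omega(au_0+u_1)\varphi\,dx\right|
	\le C\I\,\|L^{1/2}e^{-tL}g\|_{\Lm}
	\le Ct^{-1/2}\I\,\|g\|_{\Lm}.
	\qedhere
\]
\end{proof}

\end{document}
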